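\documentclass[11pt,twoside]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\def\p{\partial}
\def\R{\mathbb R}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\de{\delta}
\def\ka{\kappa}
\def\la{\lambda}
\def\si{\sigma}
\def\Si{\Sigma}
\def\ve{\varepsilon}
\def\vt{\vartheta}
\def\A{\mathcal A}
\def\OO{\mathcal O}

\begin{document}

\title{On the critical exponent $\ga_c=3$ for the unique globally hyperbolic developments of steady supersonic flows, and a conjecture of Eperon, Reall and Sbierski}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

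\centerline{\bf Abstract}
\vskip 0.3 true cm
For the steady potential flow equation of a polytropic gas with adiabatic exponent $1<\ga<3$, and for supersonic Cauchy data on a hyperplane, we show in every dimension that an open set of smooth compactly supported perturbations of a uniform flow has no unique globally hyperbolic development. That is, there is no neighborhood of the initial hyperplane on which all the globally hyperbolic developments agree. This proves a conjecture of Eperon, Reall and Sbierski. We also find smooth data, with the velocity and all its derivatives bounded, whose developments disagree at every point off the initial hyperplane. For plane flows the exponent $\ga_c=3$ is critical: when $\ga\ge\ga_c$, a unique development always exists.

\vskip 0.2 true cm
{\bf Keywords:} Quasilinear wave equation, globally hyperbolic development, supersonic flow, critical exponent, time function, Riemann invariant

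\vskip 0.2 true cm
{\bf Mathematical Subject Classification:} 35L72, 35A02, 76J20

\tableofcontents

\section{Introduction}

This paper deals with the quasilinear wave equation
\begin{equation}\label{eq}
\sum_{\al,\be=0}^d\big(c^2\de^{\al\be}-\p_\al\Phi\,\p_\be\Phi\big)\p^2_{\al\be}\Phi=0,\qquad c^2=\ka\big(1-|\p\Phi|^2\big),\qquad \ka=\frac{\ga-1}{2},
\end{equation}
where $\ga>1$, $d\ge1$, $X=(x^0,x)=(t,x)\in\R\times\R^d$ and $\p=(\p_t,\p_1,\dots,\p_d)$. It describes the steady irrotational flow of a polytropic gas in $\R^{1+d}$, with velocity $w=\p\Phi$, sound speed $c=c(w)$ and limit speed $1$ (see \cite{CF}). The coefficient matrix in \eqref{eq} is the inverse of a Lorentzian metric $g$ when the velocity lies in the supersonic range
\[
\mathcal S=\{w\in\R^{1+d}:\ q_*<|w|<1\},\qquad q_*=\sqrt{\ka/(1+\ka)}.
\]
By a solution we always mean a smooth solution with $\p\Phi\in\mathcal S$.

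We take the coordinate $t$ as time and pose on $\Si=\{t=0\}$ the smooth initial data
\begin{equation}\label{data}
(\Phi,\p_t\Phi)(0,x)=(\phi_0,\phi_1)(x).
\end{equation}
The data are called \emph{admissible} if $(\phi_1,\nabla\phi_0)$ has bounded derivatives of all orders and takes its values in a compact subset of
\[
\A=\{w\in\R^{1+d}:\ |w|<1,\ w^0>c(w)\}\subset\mathcal S.
\]
Then $\Si$ is uniformly spacelike, and \eqref{eq}--\eqref{data} has a solution in a strip $\{|t|<\de_0\}$. For $\bar q\in(q_*,1)$, let $\mathcal D_{\bar q}$ be the set of admissible data with $\phi_0,\ \phi_1-\bar q\in C_0^\infty(\R^d)$. These are the compactly supported perturbations of the uniform flow $\Phi=\bar qt$.

As in \cite{ERS}, a \emph{globally hyperbolic development} (GHD) of \eqref{data} is a pair $(U,\Phi)$, where $U\subset\R^{1+d}$ is an open set containing $\Si$, $\Phi$ solves \eqref{eq}--\eqref{data} in $U$, and $\Si$ is a Cauchy hypersurface of $(U,g)$. It is called a \emph{unique} GHD if $\Phi=\Phi'$ on $U\cap U'$ for every GHD $(U',\Phi')$ of the same data. The same definitions apply to any equation
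\begin{equation}\label{gen}
g^{\al\be}(u,\p u)\p^2_{\al\be}u=F(u,\p u)
\end{equation}
with a smooth Lorentzian $g$.

For the Einstein vacuum equations, Choquet-Bruhat and Geroch \cite{CG} showed that all the developments of given data embed into one maximal development (see also \cite{Sb}). For \eqref{gen} the developments have to lie in the fixed space $\R^{1+d}$, and Eperon, Reall and Sbierski \cite{ERS} discovered that the corresponding statement is false. They constructed data for the subluminal Born--Infeld equation in $1+1$ dimensions with several maximal GHDs. They also proved that two GHDs agree when the intersection of their domains is connected, and that superluminal equations have a unique maximal GHD. For compressible fluids, the study of the boundary of the classical development goes back to Christodoulou \cite{Ch}. Recently, Abbrescia, Speck and Yu \cite{ASY} obtained unique maximal GHDs with gradient blowup for a class of small solutions of the 3D Euler equations. For shock formation in steady supersonic flows, see \cite{DXY}.

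In the examples of \cite{ERS}, the developments differ only at a positive distance from the initial hypersurface. The authors conjectured that even this remainder of uniqueness can be lost (\cite[Conjecture 4.81]{ERS}, restated as an open problem in \cite[Conjecture B.24]{ASY}):

\vskip 0.2 true cm
\noindent{\bf Conjecture.} \emph{There are equations of the form \eqref{gen} and smooth initial data which have no unique GHD.}
\vskip 0.2 true cm

Our main results are the following three theorems.

\begin{theorem}\label{T1}
Let $1<\ga<3$, $d\ge1$, $\bar q\in(q_*,1)$, and let $s>\frac d2+1$ be an integer. There exist $P\in\Si$, $\rho>0$ and a nonempty set $\mathcal U\subset\mathcal D_{\bar q}$, open for the $H^{s+1}\times H^s$ distance, with the following property. For all data in $\mathcal U$ and every compact subset $B$ of the half ball $\{|X-P|<\rho,\ t>0\}$, there is a GHD $(U,\Phi)$ such that
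\[
B\subset U\qquad\text{and}\qquad \p_t\Phi<0\quad\text{on }B.
\]
Consequently, the data in $\mathcal U$ have no unique GHD.
\end{theorem}

\begin{theorem}\label{T2}
Let $1<\ga<3$ and $d\ge1$. There exist admissible data and a nonempty open interval $I\subset(-1,0)$ with the following property. For every compact set $B$ contained in $\{t>0\}$ or in $\{t<0\}$, every $y\in I$ and every $\eta>0$, there is a GHD $(U,\Phi)$ such that
\[
B\subset U\qquad\text{and}\qquad |\p_t\Phi-y|<\eta\quad\text{on }B.
\]
Consequently, these data determine the velocity at no point of $\R^{1+d}\setminus\Si$.
\end{theorem}

\begin{theorem}\label{T3}
Let $\ga\ge3$ and $d=1$. Then all admissible data have a unique GHD of the form $(\{|t|<\de_0\},\Phi^0)$.
\end{theorem}

The metric of \eqref{eq} is Lorentzian only for $\p\Phi\in\mathcal S$. This restriction can be removed, and the conjecture then follows as stated.

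\begin{corollary}\label{C1}
For each $d\ge1$, there are an equation $\tilde g^{\al\be}(\p u)\p^2_{\al\be}u=0$, with $\tilde g$ smooth and Lorentzian for all values of $\p u$, and initial data in $C_0^\infty(\R^d)$ on $\{t=0\}$ which have no unique GHD.
\end{corollary}

\begin{remark}
The classical local uniqueness theorem says that any two GHDs agree in some neighborhood of $\Si$. Theorem \ref{T1} shows that this neighborhood can not be chosen independently of the two developments. This happens although the initial hypersurface is flat and uniformly spacelike, and the data are trivial outside a compact set.
\end{remark}

\begin{remark}
The range $1<\ga<3$ contains the physical range $1<\ga\le\frac53$. Since \eqref{eq} is invariant under dilations, the perturbations in Theorem \ref{T1} can be given an arbitrarily small support. For $d=1$ they can not have an arbitrarily small amplitude (see Remark \ref{small}).
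\end{remark}

\begin{remark}
By Theorems \ref{T1} and \ref{T3}, $\ga_c=3$ is the critical exponent for plane flows. We do not decide the case $d\ge2$, $\ga\ge3$.
\end{remark}

Let us explain how these results are proved. It was suggested in \cite{ERS} that a family of developments might bend back and approach the initial hypersurface. The difficulty in realizing this picture is that the returning part of the flow must stay in the domain of dependence of data on a hyperplane. We use the classical circulatory flow (see \cite{CF}), whose streamlines are circles around a vacuum core, and place the core tangent to $\Si$. In suitable coordinates $(\vt,\la)$, the half space $\{t>0\}$ becomes the wedge $\{|\vt|<\la\}$. The gas enters the wedge through $\{\vt=-\la\}$ and leaves it through $\{\vt=\la\}$. Near the vertex, the characteristics have slopes $d\la/d\vt$ close to $\pm\sqrt\ka$. Hence, when $\ka<1$, that is $\ga<3$, a part of the exit side lies in the domain of dependence of a compact part of the entrance side. We keep the data of the circulatory flow only on the entrance side, stop the resulting arch just before it lands, and attach it to a still thinner strip around $\Si$. Arches of larger and larger size then give Theorem \ref{T2}. For $\ga\ge3$, on the other hand, the Riemann invariants prevent the streamlines from turning back.

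The remaining sections are arranged in this way. Section \ref{S2} collects the local theory and the facts on the metric $g$ that we need. In Section \ref{S3}, we introduce the circulatory flow and the arch. In Section \ref{S4}, the flow in the arch is shown to be stable and is completed to a GHD. Section \ref{S5} treats plane flows with $\ga\ge3$. The theorems and the corollary are proved in Section \ref{S6}. In the Appendix, we construct the initial data used there.

The following notations are used throughout:
\begin{itemize}
\item Greek indices run over $0,\dots,d$ and Latin indices over $1,\dots,d$. Repeated upper and lower indices are summed.
\item Lengths, angles and the product $\cdot$ are Euclidean.
\item $x'=(x^2,\dots,x^d)$ and $\langle x'\rangle=\sqrt{1+|x'|^2}$. When $d=1$, $x'$ is absent and $\langle x'\rangle=1$.
\item $S_\de=\{(t,x):|t|<\de\}$, and $\Si$ is identified with $\R^d$.
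\end{itemize}

\section{Some preliminaries}\label{S2}

\subsection{Local existence and uniqueness}

In the variables $(y^0,y)\in\R\times\R^d$, consider
\begin{equation}\label{G}
G^{\al\be}(y,\p\psi)\p^2_{\al\be}\psi=F(y,\p\psi),
\end{equation}
where $G(y,p)$ and $F(y,p)$ are smooth for $y\in\R^d$ and $p$ in an open set $\mathcal P$. For $p$ in any compact subset of $\mathcal P$, assume that $G$, $F$ and all their derivatives are bounded, and that $G$ stays in a compact set of symmetric matrices of signature $(-,+,\dots,+)$ with $G^{00}<0$.

\begin{lemma}\label{loc}
\begin{itemize}
\item[(1)] Suppose that the initial value of $\p\psi$ has bounded derivatives of all orders and lies in a compact subset of $\mathcal P$. Then \eqref{G} has a smooth solution in some strip $\{|y^0|<\de_0\}$, and $\p\psi$ stays there in a compact subset of $\mathcal P$.
\item[(2)] Suppose that $0\in\mathcal P$ and $F(y,0)=0$. Let $s>\frac d2+1$ be an integer and $T,\eta>0$. If the data belong to $C_0^\infty$ and are sufficiently small in $H^{s+1}\times H^s$, then the smooth solution exists for $|y^0|\le T$ and satisfies $|\p\psi|\le\eta$.
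\end{itemize}
\end{lemma}

\begin{proof}
We recall the standard reduction, since $\p_0$ need not be timelike. Set
\[
b^i=\frac{G^{0i}}{G^{00}},\qquad h^{ij}=b^ib^j-\frac{G^{ij}}{G^{00}},\qquad D=\p_0+b^i\p_i .
\]
The matrix $h$ is positive definite, because $-G^{00}h$ is the Schur complement of $G^{00}$ in $G$. For $p=\p\psi$, the equation \eqref{G} gives
\begin{equation}\label{sys}
Dp_0+b^jDp_j-h^{ij}\p_ip_j=F/G^{00},\qquad h^{ij}\big(Dp_j-\p_jp_0-b^l\p_jp_l\big)=0 .
\end{equation}
The left hand side has the form $A^\al M\p_\al p$, where $M\xi=(\xi_0+b^j\xi_j,\xi_1,\dots,\xi_d)$, the matrices $A^\al$ are symmetric, and $A^0=\mathrm{diag}(1,h)$. After multiplication by $M^{T}$, \eqref{sys} is therefore symmetric hyperbolic.

Conversely, regard a solution $p$ of \eqref{sys} as a one-form. The second equation says that $\iota_Ddp=0$, so the Lie derivative of $dp$ along $D$ vanishes. Since $p_j=\p_j\psi$ initially, $dp=0$ on $\{y^0=0\}$, and hence everywhere. Thus $p$ is the gradient of a solution of \eqref{G}.

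Now (1) is the local existence theorem for quasilinear symmetric hyperbolic systems in uniformly local Sobolev spaces (see \cite{K} and \cite[Chapter 2]{M}). Under the assumptions of (2), the energy inequality for these systems gives $\|p(y^0)\|_{H^s}\le Ce^{C|y^0|}\|p(0)\|_{H^s}$ as long as the left hand side is small. Together with the continuation principle and the Sobolev embedding, this yields (2).
\end{proof}

Lemma \ref{loc} (1) applies to \eqref{eq} with $\mathcal P=\A$. For admissible data, we denote the resulting solution on $S_{\de_0}$ by $\Phi^0$.

\begin{lemma}\label{uni}
Let $\Phi$ be a solution of \eqref{eq} in an open set $U$.
\begin{itemize}
\item[(1)] If $\Phi$ has the data \eqref{data} on a relatively open set $\mathcal V\subset\Si\cap U$, then $\Phi=\Phi^0$ in a neighborhood of $\mathcal V$.
\item[(2)] Let $d=1$, and let $\Delta\subset U\cap S_{\de_0}$ be a compact triangle bounded by a segment of $\mathcal V$ and two characteristics of $\Phi^0$. Then $\Phi=\Phi^0$ on $\Delta$.
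\end{itemize}
\end{lemma}

\begin{proof}
The coefficients of \eqref{eq} are polynomials in $\p\Phi$. Hence $\psi=\Phi-\Phi^0$ solves a linear equation $g^{\al\be}(\p\Phi^0)\p^2_{\al\be}\psi=B^\al\p_\al\psi$ with smooth coefficients and zero data on $\mathcal V$. Both statements follow from the domain of dependence property of linear wave equations.
\end{proof}

\subsection{Causal curves and time functions}

For a solution $\Phi$, let $w=\p\Phi$ and $q=|w|$, and define the Mach angle $\mu\in(0,\frac\pi2)$ by $\sin\mu=c/q$. Inverting $g^{\al\be}=c^2\de^{\al\be}-w^\al w^\be$, one has
\[
g(V,V)=\frac1{c^2}\Big(|V|^2-\frac{(w\cdot V)^2}{q^2\cos^2\mu}\Big).
\]
We orient time by $w$. Then a vector $V\ne0$ is future causal exactly when its angle with $w$ is at most $\mu$.

Causal curves are taken to be piecewise $C^1$, future directed and parametrized by Euclidean arc length. Such a curve is \emph{inextendible} in $U$ if it has no endpoint in $U$. For example, the maximal integral curves of a smooth future causal vector field are inextendible. The hyperplane $\Si$ is a \emph{Cauchy hypersurface} of $U$ if every inextendible causal curve in $U$ meets $\Si$ exactly once. Since $\Si$ is spacelike, it is equivalent to require this only of timelike curves (see \cite[Chapter 14]{ON}).

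\begin{definition}
A smooth function $f$ is a \emph{time function} for $\Phi$ on a set $E$ if
\begin{equation}\label{tf}
w\cdot\p f>c\,|\p f|\qquad\text{on }E.
\end{equation}
\end{definition}

The inequality \eqref{tf} means that the angle between $w$ and $\p f$ is less than $\frac\pi2-\mu$. Hence $f$ increases strictly along causal curves in $E$, and $g^{\al\be}\p_\al f\p_\be f<0$. If $E$ is compact, the rate of increase has a positive lower bound, and \eqref{tf} persists under small uniform changes of $w$.

\begin{lemma}\label{strip}
Let $0<\de\le\de_0$, and let $\Phi$ be a solution in an open set $U\supset S_\de$ with $\Phi=\Phi^0$ on $S_\de$. Then every inextendible causal curve in $U$ which has a point in $S_\de$ meets $\Si$ exactly once. In particular, $(S_{\de_0},\Phi^0)$ is a GHD.
\end{lemma}

\begin{proof}
Since $\p\Phi^0$ stays in a compact subset of $\A$, there is $c_0>0$ such that $\dot t\ge c_0$ along causal curves in $S_\de$. Start from a point of the curve in $S_\de\setminus\Si$, and follow it backward if $t>0$ and forward if $t<0$. Then $|t|$ decreases at a rate at least $c_0$. If the curve did not reach $\Si$, this half of it would have finite length and an endpoint in $S_\de$, which is impossible. Moreover, $t$ is strictly increasing near each of its zeros on the curve, so there is only one zero.
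\end{proof}

Finally, for $e=\pm1$, $\ell>0$ and $z\in\R^d$, set
\begin{equation}\label{sym}
(T_{e,\ell,z}\Phi)(t,x)=e\ell\,\Phi\Big(\frac{et}{\ell},\,z+\frac x\ell\Big).
\end{equation}
This transformation maps solutions to solutions and admissible data to admissible data, and it preserves the values of $\p_t\Phi$. The new metric is a constant multiple of the pullback of the old one. Hence $T_{e,\ell,z}$ and its inverse map GHDs to GHDs.

\section{The circulatory flow}\label{S3}

In this section and the next one, $1<\ga<3$, that is, $0<\ka<1$. Fix $k>1$ and $\bar\la\in(0,\frac\pi6)$ such that
\begin{equation}\label{k}
\ka\,(k^2+\tan^2\bar\la)<1 .
\end{equation}
Introduce the coordinates $(\vt,\la,x')$ by
\begin{equation}\label{coord}
t=\frac{\cos\vt}{\cos\la}-1,\qquad x^1=\frac{\sin\vt}{\cos\la},
\end{equation}
on the open set $\OO=\{|\vt|<\frac\pi2,\ 0<\la<\bar\la\}\subset\R^{1+d}$. Thus $\vt$ and $1/\cos\la$ are the polar angle and the radius in the $(t,x^1)$ plane about the point $(-1,0)$. The gradients $\p\vt$, $\p\la$, $\p x^2,\dots,\p x^d$ are mutually orthogonal, and
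\begin{equation}\label{grad}
|\p\vt|=\cos\la,\qquad |\p\la|=\frac{\cos^2\la}{\sin\la}>1 .
\end{equation}
In $\OO$, one has $t>0$ exactly when $|\vt|<\la$, and $t=0$ exactly when $|\vt|=\la$.

The circulatory flow is given by
\begin{equation}\label{Psi}
\Psi=\vt=\arctan\frac{x^1}{1+t},\qquad \p_t\Psi=-\sin\vt\cos\la,\qquad \p_1\Psi=\cos\vt\cos\la .
\end{equation}

\begin{lemma}\label{time}
The function $\Psi$ is a solution of \eqref{eq} in $\OO$, and
\[
\tau=\vt+\la,\qquad f_0=\vt-\la,\qquad f_1=\vt-k\la,\qquad f_2=\vt+k\la,\qquad f_3=\vt+\langle x'\rangle
\]
are time functions for $\Psi$ on $\OO$.
\end{lemma}

\begin{proof}
For $\Psi$ one has $q=\cos\la$ and $c=\sqrt\ka\sin\la$, so $0<c<q$ by \eqref{k}. The left hand side of \eqref{eq} equals $c^2\,\mathrm{div}\,w-\frac12w\cdot\p(q^2)$. It vanishes because $\vt$ is harmonic and $\p\vt\cdot\p\la=0$.

For $f=\vt+j\la$ with $|j|\le k$, \eqref{grad} and \eqref{k} give
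\[
w\cdot\p f=\cos^2\la,\qquad c^2|\p f|^2=\ka\,(\tan^2\la+j^2)\cos^4\la<\cos^4\la .
\]
This proves \eqref{tf} for $\tau,f_0,f_1,f_2$. Since $|\p\langle x'\rangle|<1<|\p\la|$, we have $|\p f_3|\le|\p\tau|$, while $w\cdot\p f_3=w\cdot\p\tau$. Hence \eqref{tf} holds for $f_3$ as well.
\end{proof}

Next choose $b>0$, and then $a>0$, so small that
\[
\frac b{k-1}<\bar\la,\qquad \frac a{k-1}<\frac b{k+1},
\]
and set
\[
\la_-=\frac a{k+1},\qquad \la_+=\frac b{k-1},\qquad J=\Big(\frac a{k-1},\frac b{k+1}\Big)\subset(\la_-,\la_+).
\]

\begin{definition}
The arch $H$, the truncated arches $H_\ve$ $(\ve>0)$, the entrance $K$ and the landing points $P_\nu$ $(\nu\in J)$ are
\begin{align*}
H&=\{X\in\OO:\ \tau>0,\ f_0<0,\ f_1<-a,\ f_2<b,\ f_3<2\},\\
H_\ve&=H\cap\{f_0<-\ve\},\\
K&=\{X\in\OO:\ \tau=0,\ \la_-\le\la\le\la_+,\ |x'|\le3\}\\
&=\{t=0,\ -\tan\la_+\le x^1\le-\tan\la_-,\ |x'|\le3\},\\
P_\nu&=(0,z_\nu),\qquad z_\nu=(\tan\nu,0,\dots,0)\in\R^d.
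\end{align*}
\end{definition}

\begin{lemma}\label{arch}
\begin{itemize}
\item[(1)] $H\subset\{t>0\}$, and $\overline H$ is a compact subset of $\OO$ on which $\la_-\le\la\le\la_+$, $0\le\tau<2$ and $|x'|\le3$.
\item[(2)] $\overline{H_\ve}\cap\Si\subset K$ for every $\ve>0$.
\item[(3)] For $\nu\in J$, the set $H$ coincides with $\{t>0\}$ in a neighborhood of $P_\nu$, and
\begin{equation}\label{land}
\p_t\Psi(P_\nu)=-\tfrac12\sin2\nu<0 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
On $H$ one has $|\vt|<\la$, hence $t>0$. Moreover,
\[
(k+1)\la=\tau-f_1>a,\qquad (k-1)\la=f_2-\tau<b,\qquad \tau<2\la<\frac\pi3,\qquad \langle x'\rangle<2-\vt<3 .
\]
This proves (1). A point of $\overline{H_\ve}\cap\Si$ satisfies $|\vt|=\la$ and $\vt-\la\le-\ve$. Hence $\tau=0$ there, and (2) follows from (1).

At $P_\nu$ one has $\vt=\la=\nu$ and $x'=0$. Therefore
\[
\tau=2\nu>0,\qquad f_1=-(k-1)\nu<-a,\qquad f_2=(k+1)\nu<b,\qquad f_3=\nu+1<2 .
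\]
These four inequalities persist near $P_\nu$, where the remaining condition $f_0<0$ is equivalent to $t>0$. Finally, \eqref{land} follows from \eqref{Psi}.
\end{proof}

In the Appendix we construct data $(\phi_0^*,\phi_1^*)\in\mathcal D_{\bar q}$ such that, for some constant $C_0$,
\begin{equation}\label{model}
\left\{
\begin{aligned}
&(\phi_0^*,\phi_1^*)=(\Psi+C_0,\p_t\Psi)\ \text{ in a neighborhood of $K$ in $\Si$},\\
&(\phi_0^*,\phi_1^*)=(0,\bar q)\ \text{ outside a compact set }K'\subset\{x^1<0\}.
\end{aligned}
\right.
\end{equation}
Note that these data are those of the uniform flow near all the landing points.

\section{Developments which return to the initial hyperplane}\label{S4}

\subsection{Stability of the flow in the arch}

\begin{proposition}\label{stab}
Let $\eta>0$. If $(\phi_0,\phi_1)\in\mathcal D_{\bar q}$ is sufficiently close to $(\phi_0^*,\phi_1^*)$ in $H^{s+1}\times H^s$, then \eqref{eq} has a solution $\widetilde\Psi$ in a neighborhood of $\overline H\cup K$ which takes the data $(\phi_0,\phi_1)$ near $K$ and satisfies
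\[
|\p\widetilde\Psi-\p\Psi|\le\eta\qquad\text{on }\overline H .
\]
\end{proposition}

\begin{proof}
Use the coordinates $y^0=\tau$, $y=(\la,x')$ in $\OO$, and look for $\widetilde\Psi=\Psi+C_0+\psi$. A translation in $\tau$ is a Euclidean rotation, which preserves \eqref{eq} and changes $\Psi$ by a constant. Translations in $x'$ preserve both \eqref{eq} and $\Psi$. Hence the equation for $\psi$ has the form \eqref{G}, with coefficients depending only on $\la$ and on the derivatives $p$ of $\psi$ in the new coordinates. By Lemma \ref{time}, $F(\la,0)=0$, $G(\la,0)$ is Lorentzian, and $G^{00}(\la,0)=g^{\al\be}\p_\al\tau\p_\be\tau<0$.

Take a smooth map $\zeta:\R\to(0,\bar\la)$ which is the identity near $[\la_-,\la_+]$ and is constant for large $|\la|$. Replace $\la$ by $\zeta(\la)$ in $G$ and $F$. The new equation satisfies the assumptions of Lemma \ref{loc} (2), with $\mathcal P$ a small ball about $0$.

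On $\{\tau=0\}$ one has $\p_\tau=-x^1\p_t+\p_1$ and $x^1\neq0$. Let $\chi$ be a smooth cutoff function on $\OO\cap\{\tau=0\}$, equal to $1$ near $K$ and compactly supported in the neighborhood given by \eqref{model}. We pose the data
\[
\psi=\chi(\phi_0-\phi_0^*),\qquad \p_\tau\psi=\chi\big(-x^1(\phi_1-\phi_1^*)+\p_1(\phi_0-\phi_0^*)\big),
\]
extended by zero. They are small in $H^{s+1}\times H^s$. By Lemma \ref{loc} (2), the solution exists for $|\tau|\le2$ and its gradient is as small as we wish. By Lemma \ref{arch} (1), it is defined near $\overline H\cup K$ and solves the original equation there. Where $\chi=1$, the function $\Psi+C_0+\psi$ has the Cauchy data $(\phi_0,\phi_1)$.
\end{proof}

\subsection{Completion of the arch to a development}

\begin{proposition}\label{glue}
Let $(\phi_0,\phi_1)$ be admissible, and let $\widetilde\Psi$ be a solution of \eqref{eq} near $\overline H\cup K$ which takes these data near $K$. Assume that $\tau,f_0,f_1,f_2,f_3$ are time functions for $\widetilde\Psi$ on $\overline H$. Then for every $\ve>0$ there is $\de\in(0,\de_0)$ such that
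\begin{equation}\label{U}
U=S_\de\cup H_\ve,\qquad
\Phi=\begin{cases}\Phi^0&\text{in }S_\de,\\ \widetilde\Psi&\text{in }H_\ve\end{cases}
\end{equation}
define a GHD of $(\phi_0,\phi_1)$.
\end{proposition}

\begin{proof}
{\bf Step 1.} $\Phi$ is well defined.

By Lemma \ref{uni} (1), $\widetilde\Psi=\Phi^0$ in an open neighborhood $\mathcal N$ of $K$. By Lemma \ref{arch} (2), the compact set $\overline{H_\ve}\setminus\mathcal N$ does not meet $\Si$. Hence it does not meet $S_\de$ when $\de$ is small. For such $\de$ we have $S_\de\cap H_\ve\subset\mathcal N$, and \eqref{U} defines a solution of \eqref{eq}--\eqref{data} in the open set $U$.

\vskip 0.1 true cm
{\bf Step 2.} $\Si$ is a Cauchy hypersurface of $U$.

By Lemma \ref{strip}, it suffices to show that every inextendible causal curve $\Ga$ in $U$ has a point in $S_\de$. Suppose not. Then $\Ga$ lies in $H_\ve\cap\{t\ge\de\}$. Fix a point $Q$ of $\Ga$. Since the $f_i$ increase along $\Ga$, the part of $\Ga$ before $Q$ lies in the compact set
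\[
E=\{X\in\overline H:\ t\ge\de,\ \ f_i(X)\le f_i(Q)\ \text{ for }i=0,1,2,3\}.
\]
On $E$ one has $t>0$, hence $\tau>0$, and also $f_0<-\ve$, $f_1<-a$, $f_2<b$, $f_3<2$. Thus $E\subset H_\ve$. The function $\tau$ is bounded on $E$, and its rate of increase along $\Ga$ has a positive lower bound. So the part of $\Ga$ before $Q$ has finite length, and it has an endpoint in $E\subset U$. This contradicts the inextendibility of $\Ga$.
\end{proof}

Note that every compact subset of $H$ is contained in some $H_\ve$.

\section{Plane flows with $\ga\ge3$}\label{S5}

In this section $d=1$, and $(U,\Phi)$ is an arbitrary GHD of admissible data.

\subsection{The direction of the streamlines}

\begin{proposition}\label{forward}
If $\ga\ge3$, then $\p_t\Phi>0$ in $U$.
\end{proposition}

\begin{proof}
Every streamline, that is, every maximal integral curve of $w$ in $U$, meets $\Si$ exactly once, and does so transversally. Hence the flow of $w$ gives a deformation retraction of $U$ onto $\Si$. We may therefore write $w=q(\cos\theta,\sin\theta)$ with a smooth real function $\theta$ on $U$. The condition $w\in\A$ reads $\cos\theta>\sin\mu$, so $\theta$ can be chosen such that
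\begin{equation}\label{ini}
|\theta|+\mu<\frac\pi2\qquad\text{on }\Si .
\end{equation}

Let $\p_\parallel=\cos\theta\,\p_t+\sin\theta\,\p_1$ and $\p_\perp=-\sin\theta\,\p_t+\cos\theta\,\p_1$. The identity $\mathrm{curl}\,w=0$ and the equation \eqref{eq} become
\[
q\,\p_\parallel\theta=\p_\perp q,\qquad q\,\p_\perp\theta=\cot^2\mu\ \p_\parallel q .
\]
Regard $\mu$ as a function of $q$, and set $\si(q)=\int_q^1\cot\mu(q')\,\frac{dq'}{q'}$. Then
\[
\p_\parallel\theta+\tan\mu\,\p_\perp\si=0,\qquad \p_\parallel\si+\tan\mu\,\p_\perp\theta=0,
\]
which gives the classical Riemann invariants (see \cite{CF}):
\begin{equation}\label{RI}
(\p_\parallel\pm\tan\mu\,\p_\perp)(\theta\pm\si)=0 .
\end{equation}
The two vector fields in \eqref{RI} are future null, so all their maximal integral curves meet $\Si$. Hence each of the functions $\theta+\si$ and $\theta-\si$ takes in $U$ only values which it takes on $\Si$.

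From $q^{-2}=1+\ka^{-1}\sin^2\mu$ and $\ka\ge1$, we obtain
\[
0<\si=\int_0^\mu\frac{\cos^2m}{\ka+\sin^2m}\,dm\le\frac\mu\ka\le\mu .
\]
Together with \eqref{ini}, this gives $|\theta\pm\si|<\frac\pi2$ on $\Si$, and then in $U$. Taking the average of the two invariants, we arrive at $|\theta|<\frac\pi2$ in $U$.
\end{proof}

\subsection{Agreement with the local solution}

The next proof uses an argument familiar from \cite{CG}, \cite{Sb} and \cite{ERS}: the null boundary of a region in which two developments agree can be followed back to the initial hypersurface.

\begin{proposition}\label{agree}
Let $\ga>1$. If $\p_t\Phi>0$ in $U$, then $\Phi=\Phi^0$ in $U\cap S_{\de_0}$.
\end{proposition}

\begin{proof}
By the symmetry \eqref{sym} with $e=-1$, it suffices to consider points with $t>0$. The characteristics of $\Phi^0$ are graphs over the $t$ axis with bounded slopes, and the two slopes are distinct at each point. For $Q\in S_{\de_0}$ with $t(Q)\ge0$, let $\Delta(Q)$ be the compact triangle bounded by $\Si$ and the two backward characteristics of $\Phi^0$ from $Q$. Its sides depend continuously on $Q$, and $\Delta(Q)=\{Q\}$ for $Q\in\Si$.

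Fix $Q\in U\cap S_{\de_0}$ with $t(Q)>0$. The streamline of $\Phi$ through $Q$ meets $\Si$, and $t$ increases strictly along it. Hence its arc $\Ga:[0,L]\to U$ from $\Si$ to $Q$ lies in $S_{\de_0}$. Set
\[
\mathcal E=\{l\in[0,L]:\ \Delta(\Ga(l))\subset U\}.
\]
Then $0\in\mathcal E$, and $\mathcal E$ is relatively open. By Lemma \ref{uni} (2), $\Phi=\Phi^0$ on $\Delta(\Ga(l))$ for $l\in\mathcal E$. It remains to show that $\mathcal E$ is closed, for then $L\in\mathcal E$.

Let $l_n\in\mathcal E$ converge to $l_*>0$, and set $Q_*=\Ga(l_*)$. Each interior point of $\Delta(Q_*)$ belongs to $\Delta(\Ga(l_n))$ for large $n$. Hence the interior of $\Delta(Q_*)$ lies in $U$, and $\Phi=\Phi^0$ there. By continuity,
\begin{equation}\label{same}
\p\Phi=\p\Phi^0\qquad\text{on }\Delta(Q_*)\cap U .
\end{equation}
The base and the vertex of $\Delta(Q_*)$ also lie in $U$. Suppose that one of its characteristic sides is not contained in $U$. Among the points of this side outside $U$, let $Q'$ be the one with the largest $t$. Then $0<t(Q')<t(Q_*)$. By \eqref{same}, the part of the side from $Q'$ (excluded) to $Q_*$ is a causal curve for $\Phi$, and it has no past endpoint in $U$. Continue it from $Q_*$ along the streamline of $\Phi$. We obtain an inextendible causal curve in $U$ on which $t>t(Q')>0$. This is impossible, because $\Si$ is a Cauchy hypersurface. Therefore $l_*\in\mathcal E$.
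\end{proof}

\begin{remark}\label{small}
Let $\ga>1$ be arbitrary, and let the initial velocity be uniformly close to $(\bar q,0)$. By \eqref{RI}, $\theta\pm\si$ stay close to $\pm\si(\bar q)$ in every GHD, so $\theta$ stays close to $0$. Proposition \ref{agree} then shows that $(S_{\de_0},\Phi^0)$ is a unique GHD.
\end{remark}

\section{Proofs of the main results}\label{S6}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $\nu\in J$ and let $P=P_\nu$. By Lemma \ref{arch} (3), there is $\rho>0$ such that the half ball $\{|X-P|<\rho,\ t>0\}$ lies in $H$ and $\p_t\Psi\le-\frac14\sin2\nu$ on it. By Lemma \ref{time} and the compactness of $\overline H$, there is $\eta\in(0,\frac18\sin2\nu)$ such that $\tau,f_0,\dots,f_3$ are time functions on $\overline H$ for every solution whose velocity is within $\eta$ of $\p\Psi$ there.

Let $\mathcal U$ be an open neighborhood of $(\phi_0^*,\phi_1^*)$ in $\mathcal D_{\bar q}$ in which Proposition \ref{stab} holds with this $\eta$. Take data in $\mathcal U$ and a compact subset $B$ of the half ball, and choose $\ve$ with $B\subset H_\ve$. Proposition \ref{glue} gives a GHD $(U,\Phi)$ with $B\subset U$ and
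\[
\p_t\Phi=\p_t\widetilde\Psi\le-\tfrac18\sin2\nu<0\qquad\text{on }B .
\]

Now let $(U',\Phi')$ be any GHD of the same data. Since $\p_t\Phi'(P)=\phi_1(z_\nu)>0$, the half ball contains a point $Q\in U'$ with $\p_t\Phi'(Q)>0$. Taking $B=\{Q\}$, we obtain a GHD $(U,\Phi)$ with $Q\in U\cap U'$ and $\p_t\Phi(Q)\neq\p_t\Phi'(Q)$. Hence $(U',\Phi')$ is not a unique GHD.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Fix $\ga\in(1,3)$ and $\bar q\in(q_*,1)$. Take the data $(\phi_0^*,\phi_1^*)$ and $\widetilde\Psi=\Psi+C_0$. The velocity $\p\Phi^0$ stays in a compact subset of $\A$, and $\p_1\Psi>0$ on $\overline H$ by \eqref{Psi}. Hence the velocities of all the developments \eqref{U} lie in one compact subset $\mathcal K$ of
\[
\mathcal S'=\mathcal S\setminus\{(w^0,0,\dots,0):\ w^0<0\}.
\]
The set $\mathcal S'$ is the product of an interval and a punctured sphere, so there is a diffeomorphism $\Theta:\mathcal S'\to\R^{1+d}$. Take $\chi\in C_0^\infty(\mathcal S')$ with $\chi=1$ on $\mathcal K$, extend $\chi\Theta$ by zero, and set
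\[
\Pi=\Theta^{-1}\circ(\chi\Theta):\R^{1+d}\to\mathcal S',\qquad \tilde g^{\al\be}(p)=g^{\al\be}\big(\Pi(p_0+\bar q,p_1,\dots,p_d)\big).
\]
Then $\tilde g$ is smooth and Lorentzian everywhere, and $\Pi$ is the identity on $\mathcal K$. For each development \eqref{U}, the function $u=\Phi-\bar qt$ solves $\tilde g^{\al\be}(\p u)\p^2_{\al\be}u=0$ and has the same metric as $\Phi$. So it is a GHD of the data $(\phi_0^*,\phi_1^*-\bar q)\in C_0^\infty$.

For every $Q$ close to $P$ with $t(Q)>0$, one of these developments contains $Q$ and has $\p_tu(Q)<-\bar q$. On the other hand, every GHD has $\p_tu(P)=0$ by \eqref{model}. As in the preceding proof, no GHD is unique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Set $I=\{-\frac12\sin2\nu:\nu\in J\}$. Choose a countable dense subset $J_0$ of $J$, and a sequence $(e_j,\nu_j)$, $j\ge1$, which takes each value in $\{\pm1\}\times J_0$ infinitely often.

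The compact set $K'$ in \eqref{model} lies in $\{x^1<0\}$, while the points $z_\nu$ lie in a bounded subset of $\{x^1>0\}$. Hence there are $0<c_1<c_2$ such that $K'-z_\nu\subset\{c_1\le|x|\le c_2\}$ for all $\nu\in J$. With $\ell_j=(2c_2/c_1)^j$, the sets $\ell_j(K'-z_{\nu_j})$ lie in disjoint shells which tend to infinity. Define
\[
\phi_0(x)=\sum_{j\ge1}e_j\ell_j\,\phi_0^*\Big(z_{\nu_j}+\frac x{\ell_j}\Big),\qquad
\phi_1(x)=\bar q+\sum_{j\ge1}(\phi_1^*-\bar q)\Big(z_{\nu_j}+\frac x{\ell_j}\Big).
\]
Near any point, at most one index contributes. Thus every value of $(\phi_1,\nabla\phi_0)$ is a value of $(\phi_1^*,\pm\nabla\phi_0^*)$. All the derivatives of $(\phi_1,\nabla\phi_0)$ are bounded because $\ell_j\ge1$. So these data are admissible.

Let $e=\pm1$, let $B\subset\{et>0\}$ be compact, and let $y\in I$ and $\eta>0$. Choose $\nu\in J_0$ with $|y+\frac12\sin2\nu|<\frac\eta2$, and consider the indices $j$ with $(e_j,\nu_j)=(e,\nu)$. The compact sets
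\[
B_j=\Big\{\Big(\frac{et}{\ell_j},\,z_\nu+\frac x{\ell_j}\Big):\ (t,x)\in B\Big\}\subset\{t>0\}
\]
shrink to $P_\nu$ as $j\to\infty$. By Lemma \ref{arch} (3), we can fix such a $j$ with $B_j\subset H$ and $|\p_t\Psi-y|<\eta$ on $B_j$.

The inverse of $T_{e,\ell_j,z_\nu}$ transforms $(\phi_0,\phi_1)$ into admissible data which coincide with $(\phi_0^*,\phi_1^*)$ near $K$. Apply Proposition \ref{glue} to these data with $\widetilde\Psi=\Psi+C_0$, and with $\ve$ such that $B_j\subset H_\ve$. Transforming the result by $T_{e,\ell_j,z_\nu}$, we obtain a GHD $(U,\Phi)$ of $(\phi_0,\phi_1)$ with $B\subset U$ and $|\p_t\Phi-y|<\eta$ on $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemma \ref{strip}, $(S_{\de_0},\Phi^0)$ is a GHD. By Propositions \ref{forward} and \ref{agree}, it agrees with every other GHD on the intersection of their domains.
\end{proof}

\section*{Appendix}
\appendix

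\section{Construction of the initial data satisfying \eqref{model}}

Solving the inequalities $|w|<1$ and $w^0>c(w)$ for $w^0$, one finds
\begin{equation}\label{param}
\A=\big\{\big(\Lambda\sqrt{1-|v|^2},\,v\big):\ v\in\R^d,\ |v|<1,\ q_*<\Lambda<1\big\}.
\end{equation}
Near $K$ in $\Si$ we have $\vt=-\la$. There $\Psi=\arctan x^1$, and by \eqref{Psi} and \eqref{k},
\[
\p_t\Psi=\sin\la\cos\la>\sqrt\ka\sin\la=c .
\]
Hence $\p\Psi\in\A$ near $K$, and $\p_t\Psi=\Lambda_\Psi\sqrt{1-|\nabla\Psi|^2}$ with a smooth function $\Lambda_\Psi$ taking values in $(q_*,1)$.

We first construct $\phi_0^*$. Choose $h\in C_0^\infty((-\infty,0))$ such that
\[
|h|<1,\qquad \int_\R h=0,\qquad h(y)=\frac1{1+y^2}\quad\text{near }[-\tan\la_+,-\tan\la_-].
\]
Such an $h$ is obtained by cutting off $(1+y^2)^{-1}$ and subtracting a long and low bump function supported further to the left. Take $\chi_1\in C_0^\infty(\R^{d-1})$ with $0\le\chi_1\le1$ and $\chi_1=1$ on the unit ball (when $d=1$, let $\chi_1=1$), and set
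\[
\phi_0^*(x)=\chi_1\Big(\frac{x'}R\Big)\int_{-\infty}^{x^1}h(y)\,dy .
\]
Then $\phi_0^*\in C_0^\infty(\{x^1<0\})$. For sufficiently large $R>3$, one has $|\nabla\phi_0^*|<1$ everywhere, and $\phi_0^*=\Psi+C_0$ near $K$ with a constant $C_0$.

Next take $\chi_2\in C_0^\infty(\{x^1<0\})$ with $0\le\chi_2\le1$, equal to $1$ near $K$ and supported where $\Lambda_\Psi$ is defined. Set
\[
\Lambda=\chi_2\Lambda_\Psi+(1-\chi_2)\bar q\in(q_*,1),\qquad \phi_1^*=\Lambda\sqrt{1-|\nabla\phi_0^*|^2}.
\]
By \eqref{param}, $(\phi_1^*,\nabla\phi_0^*)\in\A$ everywhere. In addition, $\phi_1^*=\p_t\Psi$ near $K$, and $(\phi_0^*,\phi_1^*)=(0,\bar q)$ outside the compact set $K'=\mathrm{supp}\,\phi_0^*\cup\mathrm{supp}\,\chi_2\subset\{x^1<0\}$. Therefore $(\phi_0^*,\phi_1^*)\in\mathcal D_{\bar q}$ and \eqref{model} holds.

\end{document}
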